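\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{A short proof of the sum-of-squares criterion\\ for symmetric formulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kurpisz, Lepp\"anen and Mastrolilli that derives the positive semidefiniteness of a permutation-invariant Sum-of-Squares (SoS) matrix from univariate polynomial inequalities. We choose an eigenvector with as many factors $x_1-x_2,\ x_3-x_4,\dots$ as possible. Its remaining factor must then be symmetric, and a single count produces the univariate polynomial in factored form.

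The argument applies at every level of the hierarchy and yields a necessary and sufficient condition. It uses neither representation theory nor a decomposition into harmonic polynomials. With Lagrange interpolation, it gives a self-contained proof of the Grigoriev/Laurent lower bound.
\end{abstract}

\section{Introduction}

The hard step in a lower bound for the Sum-of-Squares (SoS)/Lasserre hierarchy~\cite{Las,Par} is usually to show that a large matrix is positive semidefinite (PSD). This is so even for the highly symmetric bounds of Grigoriev~\cite{Gri} for \textsc{Knapsack} and of Laurent~\cite{Lau} for \textsc{Max-Cut}. Kurpisz, Lepp\"anen and Mastrolilli~\cite{KLM} showed that, for any solution invariant under permuting the variables, this step comes down to inequalities for univariate polynomials (Theorem~\ref{thm:main} below). The Grigoriev/Laurent bound then takes a few lines, so its difficulty lies entirely in the proof of their theorem.

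That proof averages an eigenvector over the stabilizer of a smallest suitable set, of size $h$. At level $t$ this leads to a weighted sum of $h+1$ squares, of apparent degree $2t+h$. A computation with Vandermonde's identity and finite differences shows that the top terms cancel, and a separate argument locates the zeros. The other known route goes through Blekherman's description of symmetric sums of squares on the hypercube, for which Lee, Prakash, de Wolf and Yuen~\cite{LPWY} gave a proof. Ambainis and Iraids~\cite{AI} derived it from the classification of the irreducible invariant spaces of multilinear polynomials. Filmus and Mossel~\cite{FM} proved its ingredients by elementary means: every polynomial expands in powers of $\sum_i x_i$ with harmonic coefficients, homogeneous harmonic polynomials of different degrees are orthogonal on each Hamming layer, and in equal degrees the inner products on different layers are proportional. A reduction of this kind is also used in the recent work of Deng et al.~\cite{Deng}. Further proofs of the Grigoriev/Laurent bound, all based on representation theory, appear in~\cite{BGP,Pot,KM}.

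In this paper we prove the theorem without decomposing the space of polynomials and without any cancellation. It is enough to find \emph{one} convenient vector in each eigenspace, and we find it by antisymmetrizing for as long as possible (Lemma~\ref{lem:eigen}). The quadratic form at this vector is computed by counting (Lemma~\ref{lem:count}). It involves a single square multiplied by $2h$ explicit linear factors, so the degree, the zeros and the sign can all be read off. The whole proof is in Section~\ref{sec:proof} and takes about a page. Its only external tool is the spectral theorem for real symmetric matrices.

Several ingredients come from earlier work. Looking for a structured vector in each eigenspace is the strategy of~\cite{KLM}. Products of disjoint differences are the classical Specht polynomials of two-row shapes, and Lemma~\ref{lem:eigen} also follows from the classification quoted in~\cite[Lemma~1]{AI}. Extracting a factor $x_i-x_j$ by swapping two variables and subtracting is the inductive step that Filmus and Mossel use for harmonic polynomials~\cite[Section~3.1]{FM}, and the count in Lemma~\ref{lem:count} is standard~\cite[Section~3.2]{FM}. The criterion we reach (Theorem~\ref{thm:iff}) is known as well: for $t\le n/2$ it is the dual form of Blekherman's theorem, and for larger $t$ see~\cite{Deng}. Our contribution is the proof. Applying the swap inside an eigenspace, with a maximal number of factors, makes the classification, the harmonic expansion and the orthogonality relations unnecessary.

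\section{The SoS hierarchy}

We follow the notation of~\cite{KLM}. Let $N=\{1,\dots,n\}$, and let $\PS_t(N)$ be the family of its subsets with at most $t$ elements. For $I\subseteq N$, write $x_I\in\{0,1\}^n$ for the indicator vector of $I$. The vector $Z_I\in\R^{\PS_t(N)}$ has entry $1$ at each $J\subseteq I$ and entry $0$ elsewhere. We write $\ff{a}{m}=a(a-1)\cdots(a-m+1)$, with $\ff{a}{0}=1$, and $\binom{a}{m}=\ff{a}{m}/m!$.

For an unconstrained $0/1$ problem, a solution at level $t$ of the hierarchy is a family of reals $(y_I)_{I\subseteq N}$ with
\[
\sum_{I\subseteq N} y_I=1
\qquad\text{and}\qquad
\sum_{I\subseteq N} y_I\,Z_IZ_I^\top\succeq 0 .
\]
Its value for an objective $f$ is $\sum_I y_If(x_I)$. A constraint $g(x)\ge0$ adds a PSD condition of the same shape, with coefficients $g(x_I)y_I$. When the coefficients depend only on $|I|$, each of these matrices has the form
\begin{equation}\label{eq:M}
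M=\sum_{k=0}^n z_k\sum_{\substack{I\subseteq N\\ |I|=k}}Z_IZ_I^\top ,\qquad z_0,\dots,z_n\in\R .
\end{equation}
From now on $t\in\{1,\dots,n\}$ and the numbers $z_k$ are arbitrary, and $M$ denotes this matrix.

\section{The main technical theorem}

\begin{theorem}[{\cite[Theorem~1]{KLM}}]\label{thm:main}
Suppose that
\begin{equation}\label{eq:test}
\sum_{k=h}^{n-h}z_k\binom nk G(k)\ge0
\end{equation}
for every $h\in\{0,\dots,t\}$ and every $G\in\R[k]$ such that
\begin{align}
\deg G&\le 2t, \label{eq:deg}\\
G(k)&=0 \quad\text{for } k\in\{0,\dots,h-1\}\cup\{n-h+1,\dots,n\}, \label{eq:zero}\\
G(k)&\ge0 \quad\text{for all real } k\in[h-1,\,n-h+1]. \label{eq:pos}
\end{align}
Then $M$ is positive semidefinite.
\end{theorem}

We deduce this in Section~\ref{sec:proof} from a necessary and sufficient condition with fewer test polynomials. The paper~\cite{KLM} also contains a necessary and sufficient condition, phrased in terms of a different explicit family. We recover that version in Section~\ref{sec:explicit}, which the proof of Theorem~\ref{thm:main} does not use.

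\section{Max-Cut for the complete graph}

We first recall from~\cite{KLM} how the theorem is applied. A cut of $K_n$ with $k$ vertices on one side has $k(n-k)$ edges. For odd $n$ the optimum is therefore $(n^2-1)/4$.

\begin{corollary}[\cite{Gri,Lau}]
For odd $n\ge3$, the \textsc{Max-Cut} relaxation of $K_n$ at level $t=\lfloor n/2\rfloor$ has a solution of value $n^2/4$.
\end{corollary}

\begin{proof}
Put $\omega=n/2$, and define $z_k$ by $\binom nk z_k=\prod_{0\le j\le n,\ j\ne k}\frac{\omega-j}{k-j}$. Lagrange interpolation gives
\[
\sum_{k=0}^n z_k\binom nk G(k)=G(\omega)\qquad\text{whenever }\deg G\le n .
\]
Taking $G=1$ and $G=k(n-k)$ shows that the numbers $y_I=z_{|I|}$ sum to $1$ and have value $n^2/4$. If $G$ satisfies \eqref{eq:deg}--\eqref{eq:pos} with $h\le t$, then the sum in~\eqref{eq:test} equals $G(\omega)$, which is nonnegative by~\eqref{eq:pos}. Theorem~\ref{thm:main} gives $M\succeq0$.
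\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove the following stronger statement.

\begin{theorem}\label{thm:iff}
The matrix $M$ is positive semidefinite if and only if~\eqref{eq:test} holds for every integer $0\le h\le\min\{t,n/2\}$ and every polynomial of the form
\begin{equation}\label{eq:G}
G(k)=P(k)^2\prod_{i=0}^{h-1}(k-i)(n-k-i),\qquad P\in\R[k],\quad \deg P\le t-h .
\end{equation}
\end{theorem}

The polynomial~\eqref{eq:G} has degree at most $2(t-h)+2h=2t$. Its linear factors vanish at the points listed in~\eqref{eq:zero}, and each of them is nonnegative on $[h-1,n-h+1]$. So it satisfies \eqref{eq:deg}--\eqref{eq:pos}, and Theorem~\ref{thm:iff} implies Theorem~\ref{thm:main}.

\subsection{The shape of the eigenvectors}

Identify a vector $u\in\R^{\PS_t(N)}$ with the multilinear polynomial $u(x)=\sum_J u_J\prod_{j\in J}x_j$ of degree at most $t$. Then $u^\top Z_I=u(x_I)$, and hence
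\begin{equation}\label{eq:form}
u^\top Mu=\sum_{k=0}^n z_k\sum_{|I|=k}u(x_I)^2 .
\end{equation}
A permutation of the variables acts on the vector $u$ by a permutation matrix and leaves~\eqref{eq:form} unchanged. That matrix therefore commutes with $M$. Thus \emph{each eigenspace of $M$ is closed under permuting the variables}.

\begin{lemma}\label{lem:eigen}
Each eigenspace of $M$ contains a nonzero polynomial
\begin{equation}\label{eq:u}
u=(x_1-x_2)(x_3-x_4)\cdots(x_{2h-1}-x_{2h})\;g(x_{2h+1},\dots,x_n),
\end{equation}
where $0\le h\le\min\{t,n/2\}$ and $g$ is symmetric and multilinear of degree at most $t-h$.
\end{lemma}

\begin{proof}
Among the nonzero elements of the eigenspace of the form~\eqref{eq:u}, with $g$ not required to be symmetric, choose one with $h$ as large as possible. There is such an element, since $h=0$ is allowed. As $u$ is multilinear of degree at most $t$, only the symmetry of $g$ needs proof.

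Suppose that swapping some two variables changes $g$. After permuting $x_{2h+1},\dots,x_n$, we may assume that they are $x_{2h+1}$ and $x_{2h+2}$. Write
\[
g=a+b\,x_{2h+1}+c\,x_{2h+2}+d\,x_{2h+1}x_{2h+2},
\]
where $a,b,c,d$ are polynomials in $x_{2h+3},\dots,x_n$. Then $b\ne c$. If $u'$ is obtained from $u$ by this swap, then
\[
u-u'=(x_1-x_2)\cdots(x_{2h-1}-x_{2h})(x_{2h+1}-x_{2h+2})\,(b-c)
\]
is a nonzero element of the eigenspace with $h+1$ differences. This contradicts the choice of $h$.
\end{proof}

\subsection{The univariate polynomials}

In a symmetric multilinear polynomial, monomials of equal degree have equal coefficients. So the polynomials $g$ allowed in Lemma~\ref{lem:eigen} are the sums $g=\sum_{i=0}^{t-h}c_ie_i$, where $e_i$ is the sum of all multilinear monomials of degree $i$ in $x_{2h+1},\dots,x_n$. To the coefficients $c_i$ we associate
\[
P(k)=\sum_{i=0}^{t-h}c_i\binom{k-h}{i}.
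\]
The $i$-th binomial coefficient has degree $i$ in $k$, so every $P$ of degree at most $t-h$ arises in this way.

\begin{lemma}\label{lem:count}
Let $0\le h\le\min\{t,n/2\}$, let $g$ and $P$ be as above, and define $u$ by~\eqref{eq:u} and $G$ by~\eqref{eq:G}. Then
\[
u^\top Mu=\frac{2^h}{\ff{n}{2h}}\sum_{k=h}^{n-h}z_k\binom nk G(k).
\]
\end{lemma}

\begin{proof}
Let $|I|=k$. We have $u(x_I)=0$ unless $I$ contains exactly one element of each pair $\{1,2\},\dots,\{2h-1,2h\}$. In that case $I$ has $k-h$ elements in $\{2h+1,\dots,n\}$, so $e_i$ takes the value $\binom{k-h}{i}$ and $u(x_I)=\pm P(k)$. Such sets exist only for $h\le k\le n-h$, and their number is
\[
2^h\binom{n-2h}{k-h}=\frac{2^h}{\ff{n}{2h}}\binom nk\,\ff{k}{h}\,\ff{(n-k)}{h}.
\]
Now substitute into~\eqref{eq:form}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
If $M\succeq0$, Lemma~\ref{lem:count} gives~\eqref{eq:test} for every polynomial~\eqref{eq:G}. Conversely, assume these inequalities and let $\lambda$ be an eigenvalue of $M$. For the eigenvector $u$ from Lemma~\ref{lem:eigen}, Lemma~\ref{lem:count} gives $\lambda\|u\|^2=u^\top Mu\ge0$. Hence $M\succeq0$.
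\end{proof}

\section{The original test polynomials}\label{sec:explicit}

For completeness, we also derive the exact criterion in the form given in~\cite{KLM}.

\begin{definition}[{\cite[Definition~3]{KLM}}]
For $h\in\{0,\dots,t\}$ and real coefficients $\alpha=(\alpha_{i,j})$, let
\[
G_{h,\alpha}(k)=\sum_{r=0}^h\binom hr\,\ff{k}{r}\,\ff{(n-k)}{h-r}
\left(\sum_{j=0}^h\sum_{i=0}^{t-j}\alpha_{i+j,j}\binom rj\binom{k-r}{i}\right)^{2}.
\]
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem~7 and Lemma~14]{KLM}}]\label{thm:explicit}
Every $G_{h,\alpha}$ satisfies~\eqref{eq:deg} and~\eqref{eq:pos}. The matrix $M$ is positive semidefinite if and only if $\sum_{k=0}^n z_k\binom nk G_{h,\alpha}(k)\ge0$ for all $h$ and $\alpha$. It is enough to test those $G_{h,\alpha}$ that also satisfy~\eqref{eq:zero}.\footnote{Property~\eqref{eq:zero} does not hold for all $\alpha$: if $\alpha_{0,0}=1$ and the other coefficients vanish, then $G_{h,\alpha}$ is the constant $\ff{n}{h}$. In~\cite{KLM} it is proved for the coefficients of the eigenvectors constructed there.}
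\end{theorem}

\begin{proof}
Fix $H\subseteq N$ with $|H|=h$. Let $v_\alpha\in\R^{\PS_t(N)}$ have entry $\alpha_{|J|,|J\cap H|}$ at $J$. These are exactly the vectors fixed by all permutations that preserve $H$. If $|I|=k$ and $|I\cap H|=r$, then $v_\alpha(x_I)$ is the expression that is squared in the definition. The number of such $I$ is
\[
\binom hr\binom{n-h}{k-r}=\frac{1}{\ff{n}{h}}\binom nk\binom hr\,\ff{k}{r}\,\ff{(n-k)}{h-r}.
\]
Summing over $r$, as in~\cite{KLM}, we get
\begin{equation}\label{eq:layer}
\sum_{|I|=k}v_\alpha(x_I)^2=\frac{1}{\ff{n}{h}}\binom nk G_{h,\alpha}(k)\qquad(k=0,\dots,n).
\end{equation}
By~\eqref{eq:form}, the inequalities are therefore necessary.

\emph{Sufficiency.} Suppose that $M$ has an eigenvalue $\lambda<0$. Take $u$ and $h$ from Lemma~\ref{lem:eigen}, with the associated polynomial $P$, and put $H=\{1,3,\dots,2h-1\}$. Let $v$ be the sum of the images of $u$ under all permutations $\pi$ that preserve $H$. Then $v$ lies in the same eigenspace, $v=v_\alpha$ for some $\alpha$, and $v(x_I)=\sum_\pi u(x_{\pi(I)})$.

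A nonzero multilinear polynomial is nonzero at some $0/1$ point. Applying this to $g$, we find a set $I$ with $I\cap\{1,\dots,2h\}=H$ and $u(x_I)=P(|I|)\neq0$. Each $\pi(I)$ contains $H$, so each term $u(x_{\pi(I)})$ is $0$ or $P(|I|)$. Hence $v\ne0$, and
\[
\sum_{k=0}^n z_k\binom nk G_{h,\alpha}(k)=\ff{n}{h}\,\lambda\|v\|^2<0 .
\]
Moreover, $u$ vanishes on all sets of size less than $h$ or greater than $n-h$. So does $v$, and~\eqref{eq:layer} shows that $G_{h,\alpha}$ satisfies~\eqref{eq:zero}.

\emph{Sign and degree.} Property~\eqref{eq:pos} holds term by term. For~\eqref{eq:deg} we use Minsky--Papert symmetrization~\cite{MP}. Fix $t,h,\alpha$, and first let $n\ge2t+h$. On $0/1$ points, $v_\alpha^2$ is a combination of multilinear monomials of degrees $d\le 2t$. Such a monomial has average $\ff{k}{d}/\ff{n}{d}$ over the sets of size $k$. By~\eqref{eq:layer}, $G_{h,\alpha}$ agrees at $k=0,\dots,n$ with a polynomial of degree at most $2t$. Since $\deg G_{h,\alpha}\le2t+h\le n$, the two polynomials are equal. Finally, for $m>2t$ the coefficient of $k^m$ in $G_{h,\alpha}$ is a polynomial in $n$. It vanishes for all large integers $n$, and hence for every $n$.
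\end{proof}

{\small
\begin{thebibliography}{10}

\bibitem{AI}
A.~Ambainis and J.~Iraids.
\newblock Optimal one-shot quantum algorithm for EQUALITY and AND.
\newblock arXiv:1701.06942.

\bibitem{BGP}
G.~Blekherman, J.~Gouveia, and J.~Pfeiffer.
\newblock Sums of squares on the hypercube.
\newblock arXiv:1402.4199.

\bibitem{Deng}
Y.~Deng, Z.~Hao, H.~Lin, Q.~Liu, V.~Mirrokni, J.~Shao, and D.~P. Woodruff.
\newblock Beyond the $n/2$ threshold: quantum query complexity for computing Hamming weight and symmetric functions.
\newblock arXiv:2611.09809.

\bibitem{FM}
Y.~Filmus and E.~Mossel.
\newblock Harmonicity and invariance on slices of the Boolean cube.
\newblock arXiv:1507.02713.

\bibitem{Gri}
D.~Grigoriev.
\newblock Complexity of Positivstellensatz proofs for the knapsack.
\newblock {\em Computational Complexity}, 10(2):139--154, 2001.

\bibitem{KM}
D.~Kunisky and C.~Moore.
\newblock The spectrum of the Grigoriev--Laurent pseudomoments.
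\newblock arXiv:2203.05693.

\bibitem{KLM}
A.~Kurpisz, S.~Lepp\"anen, and M.~Mastrolilli.
\newblock Sum-of-squares hierarchy lower bounds for symmetric formulations.
\newblock arXiv:1407.1746.

\bibitem{Las}
J.~B. Lasserre.
\newblock Global optimization with polynomials and the problem of moments.
\newblock {\em SIAM Journal on Optimization}, 11(3):796--817, 2001.

\bibitem{Lau}
M.~Laurent.
\newblock Lower bound for the number of iterations in semidefinite hierarchies for the cut polytope.
\newblock {\em Mathematics of Operations Research}, 28(4):871--883, 2003.

\bibitem{LPWY}
T.~Lee, A.~Prakash, R.~de~Wolf, and H.~Yuen.
\newblock On the sum-of-squares degree of symmetric quadratic functions.
\newblock In {\em CCC}, 2016. arXiv:1601.02311.

\bibitem{MP}
M.~Minsky and S.~Papert.
\newblock {\em Perceptrons}.
\newblock MIT Press, 1969.

\bibitem{Par}
P.~Parrilo.
\newblock {\em Structured Semidefinite Programs and Semialgebraic Geometry Methods in Robustness and Optimization}.
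\newblock PhD thesis, California Institute of Technology, 2000.

\bibitem{Pot}
A.~Potechin.
\newblock Sum of squares lower bounds from symmetry and a good story.
\newblock In {\em ITCS}, 2019. arXiv:1711.11469.

\end{thebibliography}
}

\end{document}
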